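\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Approximate Pure Equilibria of Customer Attraction Games with Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a customer attraction game, $m$ content providers pick topics and compete for the attention of customers. When customers only like or dislike topics, a pure Nash equilibrium (PNE) exists. We let customers grade or rank the topics arbitrarily. This covers logit choice, Voronoi games, and the Hotelling--Downs model in every dimension. For every $m\ge2$, such games may lack an $\alpha$-approximate PNE for any given $\alpha<2$. We prove that an $O(\log^2 m)$-approximate PNE always exists, where the trivial guarantee is $m$. The factor does not depend on the dimension, the number of topics, or the preferences. For finite instances, such an equilibrium with a constant fraction of the optimal welfare can be computed in deterministic polynomial time. The same method gives approximate equilibria under free entry, and it improves the existence bound of Fish, Gonczarowski and Hart for stable menus of $g$ public goods from linear in $g$ to $O(\log^2 g)$.
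\end{abstract}

\section{Introduction}
\label{Sec:Intro}

A creator who opens a channel on a content platform has to decide what the channel will be about. A broad subject has a large audience and many rivals, and a narrow one has few of both. Advertisers choosing keywords, retailers choosing sites and candidates choosing platforms face the same trade-off. In each case the value of a position depends on where the others stand, so the market may never settle.

Deng, Gan, Li, Li and Qi \cite{DGLLQ23} propose the customer attraction game as a model of this competition. They point out that online tastes are high-dimensional, so that the theory of location games on a line or in a plane says little about them. Their model removes geometry altogether. A customer is either interested in a topic or not, and she divides her attention among the providers whose topics interest her. When the providers have equal weights, Rosenthal's potential \cite{R73} yields a pure Nash equilibrium (PNE).

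This existence result depends on interest being binary. A viewer who likes two topics usually likes one of them more, and a shopper goes to the nearer of two shops. With such preferences the potential disappears, and so do the equilibria. Three firms on a uniformly populated line already have no PNE \cite{EL75}, and the same failure occurs in the plane \cite{S75}. Approximate equilibria are the natural remedy. If all $m$ providers choose the topic with the largest audience, none of them can gain more than a factor of $m$ by moving. We know of no earlier guarantee that improves on this for all instances.

We therefore study three questions about markets with arbitrary preferences. How close to stable can such a market be? Can a nearly stable state be found efficiently? Does it serve the customers well?

\subsection{Main Results}

We keep the proportional rule of \cite{DGLLQ23}, but let every customer assign an arbitrary nonnegative attraction to every topic. Customers who rank the topics and follow their favorite available one are a limiting case. Throughout, the agents have equal weights and choose from the same set of topics.

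(1) Every game with $m$ agents has an $O(\log^2 m)$-approximate PNE whose social welfare is a constant fraction of the optimum. It can be computed in deterministic polynomial time (Theorem~\ref{thm:main}). For deviations that ignore a suitable set of customers worth an $\epsilon$ fraction of the optimum, the factor is $O(\log^2(1/\epsilon))$, regardless of $m$ (Corollary~\ref{cor:eps}).

(2) The result extends to customers with arbitrary rankings, and hence to Voronoi games on all graphs (Theorem~\ref{thm:ranked}). Existence also holds for the Hotelling--Downs game in $\mathbb{R}^d$ with any customer density, with a constant that does not depend on $d$ (Corollary~\ref{cor:euclid}). For every $m\geq 2$, no factor below $2$ can be guaranteed (Theorem~\ref{thm:lower}).

(3) Suppose that entry is free apart from a fixed cost $t$, and that the market has total value $V$. Then there is a state in which every incumbent covers its cost and no newcomer can earn more than $O(t\log^2(2+V/t))$ (Theorem~\ref{thm:entry}). It follows that $(t,u)$-stable menus of $g$ public goods exist for some $u=O(t\log^2 g)$ (Theorem~\ref{thm:menus}). The sufficient condition in \cite{FGH25} requires $u$ of order $tg$.

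We do not close the gap between $2$ and $O(\log^2 m)$, and we have not tried to optimize the constants, which are large.

The proofs rest on two ideas.

(1) An approximate equilibrium must keep every newcomer's demand small and every incumbent's utility large. The first goal calls for adding agents and the second for removing them, and each operation can undo the other. We measure instability by the \emph{excess}, which is the least amount of customer value that must be set aside to push every newcomer's demand below a given bound. Removing an agent raises the excess by at most that agent's utility. Adding a few well-chosen agents reduces it by a constant factor, provided that the bound is relaxed a little.

(2) Since the bound has to be relaxed, no single excess is a potential. We average the excess over a ladder of logarithmically many bounds and charge a price for each agent. At a minimum of this function no incumbent is weak, and the excess roughly halves from each rung to the next. At the top rung it is negligible.

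\subsection{Related Work}

Our starting point is the model of Deng et al.\ \cite{DGLLQ23}, which builds on market sharing games \cite{GLMT06} and on location games with limited attraction \cite{FFO16}. For weighted agents they use a logarithmic potential to obtain an $O(\log w_{\max})$-approximate PNE. Approximate potentials of this kind go back to Chen and Roughgarden \cite{CR09}; see \cite{GP22,CGGPW23} for weighted congestion games in general. In our model, the logarithmic potential gives a factor that grows with the logarithm of the ratio between the largest and the smallest positive attraction. That ratio is unbounded for customers who rank topics.

Location games originate with Hotelling \cite{H29} and Downs \cite{D57}. For Voronoi games on graphs, deciding whether a PNE exists is NP-hard \cite{DT07}. Positive results use special geometry. Fournier and Scarsini \cite{FS19} treat networks with many players, and Bhaskar and Pyne \cite{BP24} give additive approximations on a line. Choice in proportion to attraction is the rule of Luce \cite{L59} and Huff \cite{H64}. Its softmax form is used to model competition among content creators, where a PNE can again fail to exist \cite{HKJKD23}. Ben-Porat and Tennenholtz \cite{BT18} restore equilibria by redesigning the rule that matches customers to providers. We leave that rule unchanged.

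The closest work in technique comes from committee selection. Cheng, Jiang, Munagala and Wang \cite{CJMW20} prove that stable lotteries over committees exist. Jiang, Munagala and Wang \cite{JMW20} round them to $k$ candidates such that no outsider is preferred to all of them by more than an $O(1/k)$ fraction of the voters; see also \cite{CLRVW25}. Our Lemma~\ref{lem:cover} adapts their lottery and their quantile rounding to proportional choice, and the idea of repeatedly treating the customers left over is theirs as well. These results control newcomers only. A committee member may be the favorite of almost nobody, and an agent in that position would gain a large factor by moving.

The closest work in its question is that of Fish, Gonczarowski and Hart \cite{FGH25}. They ask for a menu of public goods in which every offered good has at least $t$ users and no missing good is demanded by $u$ people. They show that $u/t$ must sometimes be slightly larger than $2$ and that a ratio linear in the number of goods suffices, and they leave the gap open.

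\subsection{Roadmap}
Section~\ref{Sec:Pre} defines the game. Section~\ref{Sec:entry} treats free entry and develops the tools. Section~\ref{Sec:fixed} proves the main theorem. Section~\ref{Sec:location} turns to location games and stable menus, and Section~\ref{Sec:conclusion} lists open problems.

\section{Model and Preliminaries}
\label{Sec:Pre}

There is a finite set $N$ of customers, and customer $j$ has a value $v_j>0$. There are $L$ topics, numbered $1,\dots,L$. Topic $l$ has an \emph{attraction} $a_{jl}\ge0$ for customer $j$, and we say that $l$ attracts $j$ if $a_{jl}>0$. We assume that some attraction is positive.

\begin{definition}
An instance of the \emph{graded customer attraction game} consists of the customers, their values $v$, the attractions $a$, and a number $m\ge2$ of agents. Each agent may choose any topic.
\end{definition}

Since the agents are interchangeable, a \emph{profile} is a finite multiset $P$ of topics with one element per agent. Our proofs add and remove agents, so we allow profiles of any size $|P|$. We write $P+R$ for the union of multisets, and $P+l$ and $P-l$ for adding and removing one copy of $l$. Sums over $P$ count multiplicities.

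The \emph{load} of customer $j$ is $c(j,P)=\sum_{l\in P}a_{jl}$. She chooses an agent with probability proportional to attraction, so an agent with topic $l\in P$ has utility
\[
U(l,P)=\sum_{j\in N}v_j\,\frac{a_{jl}}{c(j,P)}.
\]
Here and below, $0/0=0$. The equal-weight, common-topic game of \cite{DGLLQ23} is the case $a_{jl}\in\{0,1\}$. Logit choice is the case in which $a_{jl}$ is the exponential of a score.

The social welfare $\SW(P)=\sum_{l\in P}U(l,P)$ equals the total value of the attracted customers. Let $\OPT$ be its maximum over profiles with $m$ agents.

A newcomer who joins $P$ with topic $l$ wins customer $j$ with probability
\[
q_j(l,P)=\frac{a_{jl}}{a_{jl}+c(j,P)}.
\]
For a vector $x\in\mathbb{R}^N_{\geq0}$, let $|x|=\sum_jx_j$, and define the \emph{demand}
\[
D_x(l,P)=\sum_{j\in N}x_j\,q_j(l,P).
\]
It is linear in $x$ and does not increase when agents are added to $P$. We call $x$ a \emph{submarket} if $0\le x\le v$, and we write $D$ for $D_v$. An agent who switches from $l$ to $l'$ receives $D(l',P-l)$.

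\begin{definition}
For $\alpha\ge1$, a profile $P$ with $m$ agents is an \emph{$\alpha$-approximate PNE} if $D(l',P-l)\le\alpha\,U(l,P)$ for every $l\in P$ and every topic $l'$.
\end{definition}

The following lemma bounds how much the departure of an agent can help a newcomer.

\begin{lemma}\label{lem:leave}
Let $l\in P$, and put $s_j=a_{jl}/c(j,P)$. For every customer $j$ and topic $l'$,
\begin{equation}\label{eq:leave}
(1-s_j)\,q_j(l',P-l)\le q_j(l',P).
\end{equation}
Moreover, every submarket $x$ satisfies
\begin{align}
D_x(l',P-l)&\le D_x(l',P)+U(l,P),\label{eq:deviate}\\
\sum_{j\in N}x_js_j&\le 2D_x(l,P).\label{eq:copy}
\end{align}
\end{lemma}
\begin{proof}
If $a_{jl}=0$ or $a_{jl'}=0$, then (\ref{eq:leave}) is an equality. Otherwise put $a=a_{jl'}$, $c=c(j,P)$ and $c'=c-a_{jl}$, so that $1-s_j=c'/c$. Since $c'\le c$, we have $c'/(a+c')\le c/(a+c)$. Multiplying by $a/c$ gives (\ref{eq:leave}).

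Inequality (\ref{eq:leave}) implies $q_j(l',P-l)\le q_j(l',P)+s_j$. Summing with weights $x_j\le v_j$ gives (\ref{eq:deviate}). Finally, $a_{jl}\le c(j,P)$ implies $s_j\le 2q_j(l,P)$, which gives (\ref{eq:copy}).\qed
\end{proof}

By (\ref{eq:deviate}), it is enough to find a profile with $m$ agents in which every newcomer's demand is at most a small multiple of every incumbent's utility.

For computational statements, values and attractions are rational numbers in binary, and ``polynomial time'' means polynomial in the input length and $m$. The existence statements hold for real inputs.

\section{Warm-up: The Game with Free Entry}
\label{Sec:entry}

We first leave the number of agents open. Each agent pays a cost $t$ to be in the market, and we look for a state that no incumbent wants to leave and in which entry is not very profitable.

\begin{theorem}\label{thm:entry}
Let $t>0$ and $K=\lceil\log_2(2+|v|/t)\rceil$. There is a profile $P$, possibly empty, such that $U(l,P)\ge t$ for every $l\in P$, and $D(l,P)\le 66K^2t$ for every topic $l$.
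\end{theorem}

The proof uses two lemmas. The first says that $r$ agents can shield most of any market from all newcomers at once. As noted above, it follows the approach of \cite{CJMW20,JMW20}.

\begin{lemma}\label{lem:cover}
Let $z\in\mathbb{R}^N_{\ge0}$ with $Z=|z|>0$, let $r\geq1$ be an integer, and let $0<\epsilon<1$. There are a profile $R$ with $|R|=r$ and a vector $0\le z'\le z$ such that
\[
|z-z'|\le\epsilon Z
\qquad\text{and}\qquad
D_{z'}(l,R)\le\frac{4Z}{\epsilon r}\quad\text{for every topic }l.
\]
They can be computed in time polynomial in $r$ and the input length.
\end{lemma}
\begin{proof}
We first handle one random newcomer, then all newcomers on average, and finally all newcomers with a single profile.

\smallskip\noindent\textbf{Step 1.} Fix a probability distribution $y$ on the topics, and put
\[
h_j(R)=\sum_ly_l\,q_j(l,R),\qquad f(R)=\frac1Z\sum_jz_jh_j(R).
\]
We construct a profile $R$ with $|R|=r$ and $f(R)\le 2/r$.

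For any profile $R$, customer $j$ and topics $l,l'$, we claim that
\begin{equation}\label{eq:pair}
q_j(l,R+l')+q_j(l',R+l)\le 1-\bigl(1-q_j(l,R)\bigr)\bigl(1-q_j(l',R)\bigr).
\end{equation}
Write $a=a_{jl}$, $a'=a_{jl'}$ and $c=c(j,R)$. The left side equals $(a+a')/(a+a'+c)$. If $c=0$, both sides are $1$ when $a+a'>0$, and both are $0$ otherwise. If $c>0$, the claim reads
\[
\frac{c}{a+a'+c}\ge\frac{c^2}{(a+c)(a'+c)},
\]
which holds because $(a+c)(a'+c)=aa'+c(a+a'+c)$.

Draw $l$ and $l'$ independently from $y$. The two terms on the left of (\ref{eq:pair}) have the same expectation, so
\[
\sum_{l'}y_{l'}\,h_j(R+l')\le h_j(R)-\tfrac12h_j(R)^2.
\]
Average over $j$ with weights $z_j/Z$ and use the convexity of the square. It follows that some topic $l'$ satisfies $f(R+l')\le f(R)-\frac12f(R)^2$. Unless $f(R+l')=0$, this implies $1/f(R+l')\ge1/f(R)+1/2$. We start from the empty profile, where $f\le1$, and $r$ times add the topic that minimizes $f$. The result has $f(R)\le2/(r+2)$.

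\smallskip\noindent\textbf{Step 2.} We apply multiplicative weights \cite{FS99} for $T=r\lceil\log_2(2L)\rceil$ rounds. Initially each topic has weight $1$. In round $\tau$, let $y$ be proportional to the weights, and obtain $R_\tau$ from Step 1. Then multiply the weight of each topic $l$ by $1+\gamma_{l\tau}$, where $\gamma_{l\tau}=D_z(l,R_\tau)/Z\in[0,1]$.

In each round the total weight grows by the factor $1+f(R_\tau)\le1+2/r\le2^{3/r}$. Since $1+\gamma\ge2^\gamma$ on $[0,1]$, every topic satisfies $\sum_\tau\gamma_{l\tau}\le\log_2L+3T/r\le4T/r$. Hence
\begin{equation}\label{eq:lottery}
\frac1T\sum_{\tau=1}^TD_z(l,R_\tau)\le\frac{4Z}{r}\qquad\text{for every topic }l.
\end{equation}

\smallskip\noindent\textbf{Step 3.} Let $\theta_j$ be the $\lceil\epsilon T\rceil$-th smallest of the loads $c(j,R_1),\dots,c(j,R_T)$. At least $\epsilon T$ rounds have $c(j,R_\tau)\le\theta_j$, so
\[
\frac{a_{jl}}{a_{jl}+\theta_j}\le\frac1{\epsilon T}\sum_{\tau=1}^Tq_j(l,R_\tau).
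\]
Together with (\ref{eq:lottery}), this gives $\sum_jz_ja_{jl}/(a_{jl}+\theta_j)\le4Z/(\epsilon r)$ for every $l$.

On the other hand, each customer has $c(j,R_\tau)<\theta_j$ in fewer than $\epsilon T$ rounds. So in some round $\tau$, the customers with $c(j,R_\tau)<\theta_j$ have total $z$-value at most $\epsilon Z$. Take $R=R_\tau$, and obtain $z'$ from $z$ by setting the entries of these customers to zero. Every remaining customer has $q_j(l,R)\le a_{jl}/(a_{jl}+\theta_j)$, which proves the bound on $D_{z'}$.

Each weight is a product of at most $T$ rationals of polynomial length, so all three steps take polynomial time.\qed
\end{proof}

We now define our measure of instability.

\begin{definition}
For $b\ge0$, the \emph{excess} of a profile $P$ over the bound $b$ is
\[
E_b(P)=\min\bigl\{|v-x| \;:\; 0\le x\le v,\ \ D_x(l,P)\le b\text{ for every topic }l\bigr\}.
\]
\end{definition}

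This is the value of a linear program. It lies in $[0,|v|]$, and it does not increase when $b$ grows or when agents are added to $P$.

\begin{lemma}\label{lem:excess}
For every profile $P$ and every $b\geq0$, the following hold.
\begin{itemize}
\item[(a)] $D(l,P)\le b+E_b(P)$ for every topic $l$.
\item[(b)] $E_b(P-l)\le E_b(P)+U(l,P)$ for every $l\in P$.
\item[(c)] Let $\Delta>0$ and $Z=E_b(P)>0$. One can compute a profile $R$ with $|R|=\lceil16Z/\Delta\rceil$ and $E_{b+\Delta}(P+R)\le Z/4$, in time polynomial in $|P|$, $|R|$ and the input length.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x$ attain the minimum in the definition of $E_b(P)$.

(a) We have $D(l,P)=D_x(l,P)+D_{v-x}(l,P)\le b+|v-x|$.

(b) Put $x'_j=(1-s_j)x_j$, with $s_j$ as in Lemma~\ref{lem:leave}. By (\ref{eq:leave}), every topic $l'$ satisfies $D_{x'}(l',P-l)\le D_x(l',P)\le b$. Also $|x-x'|=\sum_jx_js_j\le U(l,P)$.

(c) Apply Lemma~\ref{lem:cover} with $z=v-x$, $\epsilon=1/4$ and $r=\lceil16Z/\Delta\rceil$. Then $x+z'$ is a submarket with $|v-x-z'|\le Z/4$, and every topic $l$ satisfies
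\[
D_{x+z'}(l,P+R)\le D_x(l,P)+D_{z'}(l,R)\le b+\frac{16Z}{r}\le b+\Delta.
\]
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:entry}]
Put $\Delta=64Kt$, and define the potential function
\[
\Phi(P)=t\,|P|+\frac1K\sum_{k=1}^KE_{k\Delta}(P).
\]
Since $\Phi(P)\ge t|P|$, the function has a minimizer $P$.

Let $l\in P$. By Lemma~\ref{lem:excess}(b), $0\le\Phi(P-l)-\Phi(P)\le-t+U(l,P)$. So every incumbent earns at least $t$.

Write $e_k=E_{k\Delta}(P)$. We claim that
\begin{equation}\label{eq:halve}
e_{k+1}\le \tfrac12e_k+Kt\qquad\text{for }0\le k<K.
\end{equation}
This is clear if $e_k=0$. Otherwise take $R$ from Lemma~\ref{lem:excess}(c) with $b=k\Delta$. Adding $R$ brings the excess over $(k+1)\Delta$ to at most $e_k/4$, and it increases no other excess. Hence
\[
0\le\Phi(P+R)-\Phi(P)\le t\Bigl(\frac{16e_k}{\Delta}+1\Bigr)-\frac1K\Bigl(e_{k+1}-\frac{e_k}4\Bigr),
\]
which rearranges to (\ref{eq:halve}).

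Since $e_0\le|v|$, we obtain $e_K\le2^{-K}|v|+2Kt\le(2K+1)t$. By Lemma~\ref{lem:excess}(a), every newcomer's demand is at most $64K^2t+(2K+1)t$. This is at most $66K^2t$ because $K\ge2$.\qed
\end{proof}

\section{The Game with a Fixed Number of Agents}
\label{Sec:fixed}

Theorem~\ref{thm:entry} gives no control over the number of incumbents, and its proof minimizes a potential over exponentially many profiles. We now remove both limitations.

\begin{theorem}\label{thm:main}
There are absolute constants $\beta>0$ and $C$ with the following property. For every graded customer attraction game, one can compute in deterministic polynomial time a number $t\in[\OPT/(2m),\OPT/m]$ and a profile $P^*$ with $m$ agents such that
\begin{itemize}
\item[(a)] $U(l,P^*)\ge\beta t$ for every $l\in P^*$;
\item[(b)] $D(l,P^*)\le C\lceil\log_2m\rceil^2\,t$ for every topic $l$;
\item[(c)] $\SW(P^*)\ge\OPT/16$.
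\end{itemize}
In particular, $P^*$ is an $O(\log^2m)$-approximate PNE.
\end{theorem}
\begin{proof}
We add three terms to the potential. A penalty keeps the number of agents at most $m$. A reward for welfare and an excess over a low bound together keep it at $\Omega(m)$. We then run a local search, and at the end we duplicate agents until there are exactly $m$.

\smallskip\noindent\textbf{The scale.}
Choose topics $l_1,\dots,l_m$ greedily, each attracting the largest value of customers not attracted by the earlier ones. Let $N_0$ be the set of customers attracted by these topics, and define $t>0$ so that $N_0$ has total value $mt$. The greedy gains are nonincreasing and have average $t$. This has two consequences.
\begin{itemize}
\item[(G1)] For each $h\le m$, the topics $l_1,\dots,l_h$ attract value at least $ht$.
\item[(G2)] Every topic attracts value at most $t$ outside $N_0$.
\end{itemize}
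By (G2), every profile $P$ satisfies
\begin{equation}\label{eq:scale}
\SW(P)\le(m+|P|)\,t
\qquad\text{and}\qquad
E_b(P)\le mt\quad\text{for }b\ge t.
\end{equation}
In particular, $mt\le\OPT\le2mt$.

\smallskip\noindent\textbf{The potential.}
Let $K\ge1$ be an integer, to be fixed at the end. Put
\[
\Delta=448Kt,\qquad b_k=289t+k\Delta\quad(0\le k\le K),
\]
and define
\[
\Psi(P)=\frac t8\,|P|+6t\max\{|P|-m,0\}-\SW(P)+E_{b_0}(P)+\frac1K\sum_{k=1}^KE_{b_k}(P).
\]

\smallskip\noindent\textbf{The initial profile.}
Let $h=\lfloor m/2\rfloor\ge m/3$. Apply Lemma~\ref{lem:cover} with $r=h$ and $\epsilon=1/24$ to the vector $z$ that equals $v$ on $N_0$ and $0$ elsewhere. This gives $R$ and $z'$ with $|z-z'|\le mt/24$ and $D_{z'}(l,R)\le 96mt/h\le288t$ for all $l$.

Let $Q$ consist of $R$ and the topics $l_1,\dots,l_h$, so that $|Q|\le m$. By (G2), the submarket that equals $z'$ on $N_0$ and $v$ elsewhere shows that $E_{b_0}(Q)\le mt/24$. With (G1) we obtain
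\begin{equation}\label{eq:start}
\Psi(Q)\le\frac{mt}8-\frac{mt}3+2\cdot\frac{mt}{24}=-\frac{mt}8.
\end{equation}

\smallskip\noindent\textbf{The local search.}
Starting from $Q$, we consider two kinds of moves from the current profile $P$.
\begin{itemize}
\item Remove one agent.
\item For some $0\le k<K$ with $E_{b_k}(P)>0$, add the profile given by Lemma~\ref{lem:excess}(c) for $b=b_k$ and $\Delta$.
\end{itemize}
As long as one of these moves lowers $\Psi$ by at least $t/16$, we make such a move.

By (\ref{eq:scale}), every profile satisfies
\[
\Psi(P)\ge6t\max\{|P|-m,0\}-(m+|P|)t\ge-2mt.
\]
So the search stops after at most $32m$ moves. Since $\Psi$ stays negative, the same inequality shows that every profile it visits has fewer than $7m/5$ agents. By (\ref{eq:scale}) again, a move adds at most $m$ agents. Evaluating $\Psi$ requires $K+1$ linear programs. The search therefore takes time polynomial in $K$, $m$ and the input length.

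Let $P$ be the final profile. We establish three properties.

\smallskip\noindent\textbf{There are at most $m$ agents, and none is weak.}
Removing an agent $l\in P$ lowers the welfare by at most $U(l,P)$. By Lemma~\ref{lem:excess}(b), it raises each excess by at most $U(l,P)$. So the last three terms of $\Psi$ increase by at most $3U(l,P)$ in total.

Suppose that $|P|>m$. By (\ref{eq:scale}), some agent earns less than $2t$. Removing it changes $\Psi$ by less than $-t/8-6t+6t$, so the search would not have stopped. Hence $|P|\le m$.

Since no removal lowers $\Psi$ by $t/16$, we have $3U(l,P)-t/8>-t/16$, that is,
\begin{equation}\label{eq:incumbent}
U(l,P)>\frac t{48}\qquad\text{for every }l\in P.
\end{equation}

\smallskip\noindent\textbf{No newcomer is strong.}
Write $e_k=E_{b_k}(P)$. Suppose that $0\le k<K$ and $e_k>0$. The corresponding move adds $r=\lceil e_k/(28Kt)\rceil\geq1$ agents and raises the first two terms of $\Psi$ by at most $49tr/8$. It does not lower the welfare or raise any excess, and it brings the excess over $b_{k+1}$ to at most $e_k/4$. Since the move was not made,
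\[
\frac1K\Bigl(e_{k+1}-\frac{e_k}4\Bigr)<\frac{49tr}8+\frac t{16}\le7tr\le\frac{e_k}{4K}+7t.
\]
Thus $e_{k+1}\le e_k/2+7Kt$, which also holds when $e_k=0$. As $e_0\le mt$, it follows that
\begin{equation}\label{eq:top}
E_{b_K}(P)\le2^{-K}mt+14Kt.
\end{equation}

\smallskip\noindent\textbf{There are $\Omega(m)$ agents.}
We have $\Psi(P)\le\Psi(Q)$, and all terms of $\Psi$ other than $-\SW$ are nonnegative. So (\ref{eq:start}) gives
\begin{equation}\label{eq:welfare}
\SW(P)-E_{b_0}(P)\ge\frac{mt}8.
\end{equation}
Let $x$ attain the minimum in $E_{b_0}(P)$. Using (\ref{eq:copy}),
\[
\SW(P)-E_{b_0}(P)\le\sum_{j:\,c(j,P)>0}x_j=\sum_{l\in P}\sum_{j\in N}x_j\frac{a_{jl}}{c(j,P)}\le2b_0|P|=578t\,|P|.
\]
Hence $|P|\ge m/\rho$, where $\rho=4624$.

\smallskip\noindent\textbf{The equilibrium.}
Since $|P|\le m\le\rho|P|$, we can replace each agent of $P$ by between $1$ and $\rho$ agents with the same topic so that there are exactly $m$ in total. Call the result $P^*$. Every load is multiplied by a factor in $[1,\rho]$. So each utility falls by at most a factor of $\rho$, no demand or excess increases, and the welfare is unchanged.

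Now (\ref{eq:incumbent}) gives (a) with $\beta=1/(48\rho)$, and (\ref{eq:welfare}) gives (c). For (b), set $K=\lceil\log_2m\rceil$. By Lemma~\ref{lem:excess}(a) and (\ref{eq:top}),
\[
D(l,P^*)\le289t+448K^2t+(14K+1)t\le752K^2t,
\]
so we may take $C=752$. By (\ref{eq:deviate}), $P^*$ is a $(1+CK^2/\beta)$-approximate PNE.\qed
\end{proof}

The dependence on $m$ enters only through the choice of $K$. A shorter ladder shows that large deviations must rely on a small, fixed part of the market.

\begin{corollary}\label{cor:eps}
For every $0<\epsilon\le1/2$, there are a profile $P^*$ with $m$ agents and a submarket $x$ with $|v-x|\le\epsilon\cdot\OPT$ such that
\[
D_x(l',P^*-l)\le O\bigl(\log^2(1/\epsilon)\bigr)\cdot U(l,P^*)
\]
for every $l\in P^*$ and every topic $l'$.
\end{corollary}
\begin{proof}
Run the construction with $K=\lceil\log_2(1/\epsilon)\rceil$. By (\ref{eq:top}), some submarket has all demands at most $b_K$ and omits value at most $\epsilon\cdot\OPT+14Kt$. Restoring value at most $14Kt$ yields a submarket $x$ with $|v-x|\le\epsilon\cdot\OPT$ and $D_x(l',P^*)\le b_K+14Kt=O(K^2t)$ for all $l'$. Part (a) of Theorem~\ref{thm:main} holds for every $K$, so the claim follows from (\ref{eq:deviate}).\qed
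\end{proof}

\section{Location Games and Stable Menus}
\label{Sec:location}

The bounds above do not depend on the magnitudes of the attractions. We can therefore let the attractions grow apart until customers behave as in the classical location models.

\begin{definition}
In a \emph{ranked game}, each customer $j$ has a set of acceptable topics and gives each of them a rank $r_j(l)\in\{1,\dots,L\}$. Higher ranks are better, and ties are allowed. Among the agents with acceptable topics, she chooses uniformly from those of highest rank. Utilities, demands and welfare are defined accordingly.
\end{definition}

Ranking locations by distance gives the Voronoi game on a graph, or on any finite set of locations in a metric space.

\begin{theorem}\label{thm:ranked}
Theorems~\ref{thm:entry} and~\ref{thm:main} hold for ranked games, the latter with different constants $\beta$ and $C$. In particular, every ranked game has an $O(\log^2m)$-approximate PNE that can be computed in polynomial time.
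\end{theorem}
\begin{proof}
For an integer $M\ge2$, let $\mathcal I_M$ be the graded game in which $a_{jl}=M^{r_j(l)}$ if $l$ is acceptable to $j$, and $a_{jl}=0$ otherwise. Consider a profile with at most $p+1$ agents and a customer for whom $s\geq1$ agents share the highest rank. In $\mathcal I_M$, each of these agents is chosen with probability between $1/(s+p/M)$ and $1/s$. Each other agent is chosen with probability at most $1/M$. So for a profile with $p\geq1$ agents, every utility and every demand differs between the two games by at most $p|v|/M$. For the empty profile the demands coincide. Letting $M\to\infty$ shows that (\ref{eq:deviate}) and (\ref{eq:copy}) hold in the ranked game, with $s_j$ the probability that $j$ chooses the given agent.

The profiles that Theorem~\ref{thm:entry} gives for the games $\mathcal I_M$ have at most $|v|/t$ agents. One of them therefore occurs for infinitely many $M$, and it satisfies the same inequalities in the ranked game.

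In Theorem~\ref{thm:main}, the welfare and the number $t$ depend only on which topics attract which customers. So $t$ can be computed before $M$ is chosen. Take $M=\lceil2m|v|/(\beta t)\rceil$. Then $\mathcal I_M$ has polynomial size, and passing from $\mathcal I_M$ to the ranked game changes utilities and demands by at most $\beta t/2$. Hence (a) holds with $\beta/2$, (b) holds with $C+1$, and (c) is unchanged.\qed
\end{proof}

Next we consider the Hotelling--Downs game with a continuum of customers and locations.

\begin{corollary}\label{cor:euclid}
Let $X\subseteq\mathbb{R}^d$ be nonempty and compact, and let the customers be distributed according to a probability density on $\mathbb{R}^d$. Each of $m$ agents chooses a point of $X$. Customers go to the nearest occupied point, and agents at the same point share its customers equally. This game has an $O(\log^2m)$-approximate PNE, where the implied constant is absolute.
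\end{corollary}
\begin{proof}
Take finite sets $X_1\subseteq X_2\subseteq\cdots$ whose union is dense in $X$. Restricted to $X_s$, the game is a ranked game with finitely many types of customers and with $\OPT=1$. By Theorem~\ref{thm:ranked}, it has a profile $P_s$ in which every agent earns at least $\lambda=\Omega(1/m)$ and every newcomer in $X_s$ earns at most $\Lambda=O(\log^2m/m)$. Here $\lambda$ and $\Lambda$ do not depend on $s$. By (\ref{eq:copy}), every agent earns at most $2\Lambda$. Passing to a subsequence, we may assume that the agents' positions converge to a profile $P$.

Almost every customer has pairwise different distances to the points of any given finite set. So for each point occupied in $P$, the total utility of the agents converging to it tends to the mass of its Voronoi cell. These agents share that mass equally in $P$. Hence every agent in $P$ earns between $\lambda$ and $2\Lambda$.

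A newcomer at an occupied point earns at most as much as an incumbent there, hence at most $2\Lambda$. For an unoccupied point $y\in X$, choose $y_s\in X_s$ with $y_s\to y$. The demand at $y_s$ against $P_s$ converges to the demand at $y$ against $P$, so the latter is at most $\Lambda$. By (\ref{eq:deviate}), applied to the finite set of locations involved in a deviation, $P$ is a $(1+2\Lambda/\lambda)$-approximate PNE.\qed
\end{proof}

Some loss is unavoidable for every number of agents. The example is the usual Condorcet cycle.

\begin{theorem}\label{thm:lower}
For every $m\ge2$ and $1\le\alpha<2$, there are a ranked game and a graded game with $m$ agents that have no $\alpha$-approximate PNE.
\end{theorem}
\begin{proof}
Choose $L\ge2m$ with $2(1-m/L)>\alpha$. Let both the topics and the customers be the residues modulo $L$. Customer $j$ has value $1$ and ranks the topics in the order $j,j+1,j+2,\dots$, best first. In any profile, the customers of an occupied topic $l$ form a cyclic interval ending at $l$, which we call its cell.

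Take an agent with the smallest utility $u>0$ and remove it. Some cell of the remaining profile has size at least $2u$. Indeed, if the agent shared its topic, then that topic's cell has size at least $2u$. Otherwise its cell merges with the next one, which has size at least $u$.

So the largest remaining cell, say that of topic $l$, has size $S\ge\max\{2u,L/m\}\ge2$. The topic $l-1$ is unoccupied, and by moving there the agent earns
\[
S-1\ge S(1-m/L)\ge2u(1-m/L)>\alpha u.
\]
There are finitely many profiles and the inequality is strict. Hence the graded game $\mathcal I_M$ from the proof of Theorem~\ref{thm:ranked} also has no $\alpha$-approximate PNE when $M$ is large.\qed
\end{proof}

Finally, we turn to the problem of Fish, Gonczarowski and Hart \cite{FGH25}. There are $n$ people and $g$ public goods, and each person strictly ranks a subset of the goods. Given a \emph{menu} $O$ of goods, each person uses her favorite good in $O$, if she ranks any. The menu is \emph{$(t,u)$-stable} if every good in $O$ has at least $t$ users and, for every good outside $O$, fewer than $u$ people would use it if it were added.

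\begin{theorem}\label{thm:menus}
A $(t,u)$-stable menu exists whenever $t\geq1$ and
\[
u>66\,t\,\bigl\lceil\log_2\bigl(2+\min\{g,\,n/t\}\bigr)\bigr\rceil^2 .
\]
\end{theorem}
\begin{proof}
Let $O_0$ be the set of goods that are the first choice of at least $t$ people. In every list, delete the first good that belongs to $O_0$, if there is one, and everything after it. Discard the people whose lists are empty. Each of the $n'$ remaining people has her first choice outside $O_0$, so $n'\le\min\{gt,n\}$. If $n'=0$, then $O_0$ is stable.

Otherwise, view the shortened lists as a ranked game with unit values. Apply the ranked version of Theorem~\ref{thm:entry} with entry cost $t$. Let $O_1$ be the set of topics occupied in the resulting profile, and put $O=O_0\cup O_1$.

Each good in $O_0$ is used by all the people who rank it first. Each good in $O_1$ is the favorite in $O_1$ on at least $t$ shortened lists, and the owners of these lists also prefer it to every good in $O_0$. So every good in $O$ has at least $t$ users.

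A person would use an added good $l\notin O$ exactly when $l$ is on her shortened list and precedes every good of $O_1$ there. The number of such people is the demand of a newcomer with topic $l$. It is at most $66t\lceil\log_2(2+n'/t)\rceil^2<u$.\qed
\end{proof}

\section{Conclusions and Future Work}
\label{Sec:conclusion}

We have shown that competition for customers with arbitrary graded or ranked preferences always admits an $O(\log^2m)$-approximate pure equilibrium. It can be found efficiently and captures a constant fraction of the optimal welfare. No assumption on the dimension or the geometry of the preferences is needed.

The main open question is whether a constant factor suffices. Our best lower bound is $2$. In the upper bound, one logarithm counts the rungs of the ladder. The other arises because each rung has weight only $1/K$ in the potential, so that the rungs must be spaced $\Theta(Kt)$ apart. The same question is open for the ratio $u/t$ of stable menus. It would also be interesting to combine graded preferences with the asymmetries studied in \cite{DGLLQ23}, where agents differ in their weights or in the topics available to them.

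\begin{thebibliography}{99}

\bibitem{BT18}
Ben-Porat, O., Tennenholtz, M.: A game-theoretic approach to recommendation systems with strategic content providers. In: NeurIPS (2018)

\bibitem{BP24}
Bhaskar, U., Pyne, S.: Equilibrium computation in the Hotelling--Downs model of spatial competition. Preprint (2024)

\bibitem{CLRVW25}
Charikar, M., Lassota, A., Ramakrishnan, P., Vetta, A., Wang, K.: Six candidates are often enough to win a voter majority. In: STOC (2025)

\bibitem{CR09}
Chen, H.L., Roughgarden, T.: Network design with weighted players. Theory of Computing Systems 45(2) (2009)

\bibitem{CJMW20}
Cheng, Y., Jiang, Z., Munagala, K., Wang, K.: Group fairness in committee selection. ACM Transactions on Economics and Computation 8(4) (2020)

\bibitem{CGGPW23}
Christodoulou, G., Gairing, M., Giannakopoulos, Y., Po\c{c}as, D., Waldmann, C.: Existence and complexity of approximate equilibria in weighted congestion games. In: ICALP (2020). arXiv:2002.07466

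\bibitem{DGLLQ23}
Deng, X., Gan, H., Li, N., Li, W., Qi, Q.: Equilibrium analysis of customer attraction games. arXiv:2307.07174 (2023)

\bibitem{D57}
Downs, A.: An Economic Theory of Democracy. Harper (1957)

\bibitem{DT07}
D\"urr, C., Thang, N.K.: Nash equilibria in Voronoi games on graphs. In: ESA (2007)

\bibitem{EL75}
Eaton, B.C., Lipsey, R.G.: The principle of minimum differentiation reconsidered: some new developments in the theory of spatial competition. Review of Economic Studies 42(1) (1975)

\bibitem{FFO16}
Feldman, M., Fiat, A., Obraztsova, S.: Variations on the Hotelling--Downs model. In: AAAI (2016)

\bibitem{FGH25}
Fish, S., Gonczarowski, Y.A., Hart, S.: Stable menus of public goods: a matching problem. In: EC (2025)

\bibitem{FS19}
Fournier, G., Scarsini, M.: Location games on networks: existence and efficiency of equilibria. Mathematics of Operations Research 44(1) (2019)

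\bibitem{FS99}
Freund, Y., Schapire, R.E.: Adaptive game playing using multiplicative weights. Games and Economic Behavior 29 (1999)

\bibitem{GP22}
Giannakopoulos, Y., Po\c{c}as, D.: A unifying approximate potential for weighted congestion games. In: SAGT (2020). arXiv:2005.10101

\bibitem{GLMT06}
Goemans, M.X., Li, L., Mirrokni, V.S., Thottan, M.: Market sharing games applied to content distribution in ad hoc networks. IEEE Journal on Selected Areas in Communications 24(5) (2006)

\bibitem{H29}
Hotelling, H.: Stability in competition. Economic Journal 39 (1929)

\bibitem{HKJKD23}
Hron, J., Krauth, K., Jordan, M.I., Kilbertus, N., Dean, S.: Modeling content creator incentives on algorithm-curated platforms. In: ICLR (2023)

\bibitem{H64}
Huff, D.L.: Defining and estimating a trading area. Journal of Marketing 28(3) (1964)

\bibitem{JMW20}
Jiang, Z., Munagala, K., Wang, K.: Approximately stable committee selection. In: STOC (2020)

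\bibitem{L59}
Luce, R.D.: Individual Choice Behavior: A Theoretical Analysis. Wiley (1959)

\bibitem{R73}
Rosenthal, R.W.: A class of games possessing pure-strategy Nash equilibria. International Journal of Game Theory 2 (1973)

\bibitem{S75}
Shaked, A.: Non-existence of equilibrium for the two-dimensional three-firms location problem. Review of Economic Studies 42(1) (1975)

\end{thebibliography}

\end{document}
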